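\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}[1]{{\mathbb E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbb P}\left(#1\right)}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}
\newcommand{\Poi}[1]{\mathrm{Poi}(#1)}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\todist}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\eqdist}{\stackrel{\mathcal{L}}{=}}

\title{Sharp thresholds for the independence of depths of high-degree vertices in random recursive trees}
\author{Claude}
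\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v^{(1)},v^{(2)},\ldots$ be the vertices of a random recursive tree of size $n$, ranked by decreasing degree. For fixed $k$, Eslava showed that the rescaled depths of $v^{(1)},\ldots,v^{(k)}$ converge in law to independent Gaussians, and Lodewijks added the labels to this limit. We prove that the degrees, labels and depths of these vertices, without any rescaling, are within total variation distance $O(\sqrt{k/\ln n})$ of an explicit Poisson--Gaussian model. The range is optimal: the depths are asymptotically independent if and only if $k=o(\ln n)$.

A weaker form of independence lasts for polynomially many vertices. The labels and degrees of $v^{(1)},\ldots,v^{(k)}$ are asymptotically independent of the depths of all $n$ vertices if and only if
\[\frac{(1-\ln 2)\ln n-\ln k}{\sqrt{\ln n}}\to\infty.\]
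The proofs rest on an interpolation, along the growth of the tree, between its degree sequence and independent Poisson variables.
\end{abstract}

\section{Introduction}

Random recursive trees (RRTs) go back to \cite{NR}. The tree $T_1$ is a root labelled $1$, and $T_{j+1}$ is obtained from $T_j$ by attaching vertex $j+1$ to a uniformly random vertex of $[j]:=\{1,\ldots,j\}$. We are interested in where the vertices of largest degree lie in $T_n$.

The maximum degree is asymptotic to $\log_2 n$ \cite{DL}, and its fluctuations were found in \cite{GS}. Addario-Berry and Eslava \cite{AE} described all near-maximum degrees through a Poisson point process. Eslava \cite[Theorem 1.2]{E22} then proved that, along suitable subsequences, the rescaled depths of the corresponding vertices are independent Gaussian marks of this process. The strongest extension we know of is due to Lodewijks \cite[Theorem 2.2]{L}, who included the labels of these vertices. Engel and Lodewijks \cite{EL} obtained related limits for recursive acyclic graphs with freezing. These theorems on depths concern a fixed number of vertices, give convergence in law, and provide no rate. For growing sets of vertices, Eslava \cite{E21} gave a Poisson approximation for the number of vertices of degree at least $c\ln n$, with $c\in(1,2)$; it does not involve their depths.

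In this work we determine how far the independence found in \cite{E22} extends. That result contains two assertions: the depths of the top vertices are independent of one another, and they are independent of the degrees. We consider both in total variation, for the top $k=k(n)$ vertices. The first holds exactly when $k=o(\ln n)$. Beyond this point one can detect a random shift common to all the depths. The second has a strong form, in which the labels and degrees of the top vertices are compared with the depths of \emph{all} vertices, and this form holds until the root enters the list. The rank of the root is $n^{1-\ln2+o(1)}$ in probability, by a theorem of Eslava, L\'opez and Ortiz \cite{ELO}.

The proofs in \cite{AE,E22,L} use Kingman's coalescent and the method of moments. We work forwards in time instead. In the spirit of Lindeberg's replacement method, we exchange the increments of the degree sequence for independent Poisson noise, one step at a time. The information that each new depth carries about the final degrees is a martingale difference, so these errors add in squares. This is what allows us to reach the exact threshold.

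{\bf Notation.}
We write $\ln$ and $\log$ for logarithms to base $e$ and $2$, $\gamma$ for Euler's constant and $\Phi$ for the standard Gaussian distribution function. The number of children of $v$ in $T_j$ is $\deg_j(v)$, which is $0$ if $v>j$, and $\deg:=\deg_n$. The depth $h(v)$ is the distance from $v$ to the root, and $\bar h_j:=(h(1),\ldots,h(j))$. The total variation distance between the laws of two random variables is denoted $\dTV$. Poisson and Gamma variables with a non-positive parameter are taken to be $0$, and $0/0:=0$. The letter $C$ denotes an absolute constant that may change from line to line, and $n$ is always assumed to be large enough.

\subsection{Statement of results}

Rank the vertices of $T_n$ by decreasing degree as $v^{(1)},\ldots,v^{(n)}$, with ties broken uniformly at random. Let $P_1>P_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $2^{-x}\ln 2$. Let $(M_i,N_i)_{i\ge1}$ be independent standard Gaussians, independent of $(P_i)$. Set $\mu:=1-(\log e)/2$, $\sigma^2:=1-(\log e)/4$ and
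\[
D_i:=\floor{P_i+\log n},\qquad G_i:=\mu\ln n+\tfrac12\log i+\sqrt{(1-\sigma^2)\ln n}\;M_i .
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For all $k\in[n]$,
\[
\dTV\Big(\big(\deg(v^{(i)}),\,v^{(i)},\,h(v^{(i)})\big)_{i\le k},\ \big(D_i,\,\ceil{e^{G_i}},\,\floor{G_i+\sqrt{\mu\ln n}\,N_i}\big)_{i\le k}\Big)\le C\sqrt{\frac{k}{\ln n}} .
\]
\item[(ii)] Let $k=k(n)\in[n]$, and let $\delta_n$ be the infimum of the total variation distances between the law of $(h(v^{(i)}))_{i\le k}$ and the product measures on $\mathbb Z^k$. Then $\delta_n\to0$ if and only if $k=o(\ln n)$. If $k/\ln n\to\infty$ then $\delta_n\to1$.
\end{enumerate}
\end{theorem}

Since $1-\sigma^2+\mu=\sigma^2$, the depths in (i) are the integer parts of independent Gaussians of variance $\sigma^2\ln n$, and they are independent of $(D_i)$. Fixing $k$ and rescaling, we recover \cite[Theorem 1.2]{E22} and \cite[Theorem 2.2]{L}. No subsequences are needed in (i).

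For the next results, let
\[
\ell_v:=\sum_{i=v}^n\frac1i ,
\]
and let $Z_v\eqdist\Poi{\ell_v}$, $v\in[n]$, be independent of one another and of the tree. For integers $a\ge0$ and $d\ge1$, write $[a]_d:=a\I{a\ge d}$.

\begin{theorem}\label{thm:decouple}
Let $d\ge1$ be an integer and $x:=(d-\ln n)/\sqrt{\ln n}$. Then
\[
\dTV\Big(\big(([\deg(v)]_d)_{v\in[n]},\bar h_n\big),\ \big(([Z_v]_d)_{v\in[n]},\bar h_n\big)\Big)\le Ce^{-x/4}.
\]
Conversely, if $([Z_v]_d)_{v\in[n]}$ is replaced by any random vector independent of $\bar h_n$, then the distance is at least $1-\Phi(x)-o(1)$.
\end{theorem}

Thus the vertices of degree at least $d$, together with their degrees, are asymptotically independent of $\bar h_n$ precisely when, with high probability, the root is not one of them. Let $w^{(1)},\ldots,w^{(n)}$ be the vertices ranked by decreasing value of $Z_v$, with ties broken uniformly at random.

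\begin{corollary}\label{cor:top}
Let $k\in[n]$ and $x_k:=((1-\ln2)\ln n-\ln k)/\sqrt{\ln n}$. Then
\[
\dTV\Big(\big((v^{(i)},\deg(v^{(i)}))_{i\le k},\bar h_n\big),\ \big((w^{(i)},Z_{w^{(i)}})_{i\le k},\bar h_n\big)\Big)\le Ce^{-x_k/4}.
\]
If $x_k$ is bounded above, then the distance is bounded away from zero. This remains so if the second list is replaced by any list of distinct marked vertices that is independent of $\bar h_n$.
\end{corollary}

Our last result identifies the obstruction at $k\asymp\ln n$. Mahmoud \cite{M} proved that the centred mean depth
\[
W_j:=\frac1j\sum_{v\le j}h(v)+1-\sum_{i\le j}\frac1i
\]
is a martingale that converges almost surely and in $L^2$ to a non-degenerate limit $W$. Take $W$ independent of $(D_i)$. Given these variables, let $\Gamma_i$ be independent Gamma variables with shape $D_i+1$ and scale $1$, and put $\Lambda_i:=\ln n-\Gamma_i/2$. Given all of the above, let $H_i\eqdist\Poi{\Lambda_i+\gamma+W}$ be independent.

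\begin{theorem}\label{thm:shift}
For all $k\in[n]$,
\[
\dTV\Big(\big(\deg(v^{(i)}),\,v^{(i)},\,h(v^{(i)})\big)_{i\le k},\ \big(D_i,\,\ceil{e^{\Lambda_i}},\,H_i\big)_{i\le k}\Big)\le C\,\frac{\sqrt k\,(\ln\ln n)^2}{\ln n}.
\]
\end{theorem}

The variable $W$ is known to govern the first random correction to the depth profile of the whole tree; see \cite{FHN,KMS}. The thresholds in Theorems \ref{thm:main} and \ref{thm:decouple} and in Corollary \ref{cor:top} are exact. We do not claim that the constant $1/4$, or the range of $k$ in Theorem \ref{thm:shift}, is optimal.

\subsection{Paper overview}

Section \ref{sec:outline} describes the interpolation, states the two propositions behind Theorem \ref{thm:decouple} and collects some standard estimates. The propositions are proved in Section \ref{sec:interp}. In Section \ref{sec:decouple} we deduce Theorem \ref{thm:decouple} and Corollary \ref{cor:top}. Section \ref{sec:depths} contains the proofs of Theorems \ref{thm:shift} and \ref{thm:main}.

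\section{Outline for the proof of the main theorems}\label{sec:outline}

From now on $t:=\ln n$. Let $X_j(q)$ be the number of vertices of $T_j$ at depth $q$. Fix an integer $d=t+x\sqrt t$ with $x\ge0$. For $j\in[n]$ define
\[
Y^{(j)}:=\Big(\big[\deg_j(v)+Z_v^{(j)}\big]_d\Big)_{2\le v\le n},
\]
where the variables $Z^{(j)}_v\eqdist\Poi{\ell_{v\vee j}}$ are independent of one another and of the tree. In words, the degrees follow the tree until it has $j$ vertices, and afterwards they grow independently. The root is left out on purpose. The vector $Y^{(1)}$ is independent of the tree and has the law of $([Z_v]_d)_{v\ge2}$, while $Y^{(n)}$ differs from $([\deg(v)]_d)_{v\ge2}$ only by a negligible noise.

For $2\le v\le j<n$, let
\[
\pi_{v,j}:=\p{\deg_j(v)+Z_v^{(j)}\ge d-2\,\Big|\,T_j},\qquad
\Sigma_j:=\frac1j\sum_{v=2}^j\E{\frac{\sqrt{\pi_{v,j}}}{1\vee \ell_jX_j(h(v))}} .
\]

\begin{proposition}\label{prop:interp}
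We have $\dTV\big((Y^{(n)},\bar h_n),(Y^{(1)},\bar h_n)\big)^2\le C\sum_{j=2}^{n-1}\Sigma_j$.
\end{proposition}

\begin{proposition}\label{prop:sum}
We have $\sum_{j=2}^{n-1}\Sigma_j\le Ce^{-x/2}$.
\end{proposition}

The factor $1/X_j(h(v))$ appears because the depth of vertex $j+1$ reveals only the level of its parent, and the parent is then uniform within that level.

These propositions give Theorem \ref{thm:decouple}, after which the top vertices may be treated as labels chosen independently of the tree. For polylogarithmic $k$, their ancestral lines are disjoint until they enter a small initial tree $T_m$. This tree affects each depth essentially through $W_m$ alone, which gives Theorem \ref{thm:shift}. Finally, a shift of order one in $k$ variables of variance of order $t$ is detectable exactly when $k$ is at least of order $t$. This gives Theorem \ref{thm:main}.

\subsection{Standard estimates}

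We have $\ln(n/v)\le\ell_v\le\ln(n/v)+1/v$. For $j<n$ we have $j\ell_{j+1}\ge j(n-j)/n$ and $1/(j\ell_j)=1-\ell_{j+1}/\ell_j$. Hence, for $j<n$ and $a\le b<n$,
\begin{equation}\label{eq:ell}
j\ell_{j+1}\ge\tfrac12,\qquad \ell_j\le3\ell_{j+1},\qquad \sum_{i=a}^b\frac1{i\ell_i}\le\ln\frac{\ell_a}{\ell_{b+1}}\le 2t .
\end{equation}
If $S$ is a sum of independent Bernoulli and Poisson variables with total mean $\lambda$, then
\begin{equation}\label{eq:chernoff}
\E{z^S}\le e^{(z-1)\lambda}\quad(z\ge1),\qquad \E{e^{\theta(S-\lambda)}}\le e^{\theta^2\lambda}\quad(0\le\theta\le1).
\end{equation}
This applies to $\deg_j(v)$, which has mean $\ell_v-\ell_j$ and is independent of $T_v$ for $v\le j$. Summing over the possible paths from the root gives
\begin{equation}\label{eq:profile}
\E{X_j(q)}\le(1+\ln j)^q/q!.
\end{equation}
Since $\sum_q\min\{1,u^q/q!\}\le C(1+u)$, the expected number of non-empty levels of $T_j$ is at most $C(1+\ln j)$.

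We use the Charlier--Parseval identity; see e.g.\ \cite{ZH}. Suppose that a signed measure $f$ on the non-negative integers satisfies $\sum_a f(a)(1+w)^a=e^{\lambda w}\sum_r c_rw^r$, where the last series is an entire function of exponential type. Then the density of $f$ with respect to $\Poi\lambda$ has second moment
\begin{equation}\label{eq:parseval}
\sum_{r\ge0}c_r^2\,r!\,\lambda^{-r}.
\end{equation}
Finally, $\dH^2(f,g):=\int(\sqrt f-\sqrt g)^2$ is the squared Hellinger distance. It is subadditive over products, does not increase under maps, and satisfies $\dTV^2\le\dH^2\le\int(f-g)^2/g$.

\section{Degrees and depths via Poisson interpolation}\label{sec:interp}

We first consider a single coordinate.

\begin{lemma}\label{lem:score}
Let $a\ge0$ be an integer, $Z\eqdist\Poi\lambda$ with $\lambda>0$, and $\pi:=\p{a+Z\ge d-2}$. Let $f_r$ be the mass function of $[a+r+Z]_d$. Then $f_1-f_0=\psi f_0$ for a function $\psi$, and
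\[
\|f_1-f_0\|_1\le2\pi,\qquad \|f_2-2f_1+f_0\|_1\le\frac{C\sqrt\pi}\lambda,\qquad \sum_y\psi(y)^2f_0(y)\le\frac{C\sqrt\pi}\lambda .
\]
\end{lemma}

\begin{proof}
The first bound holds because $[a+Z]_d=[a+1+Z]_d$ unless $a+1+Z\ge d$.

Let $A:=\{a+Z\ge d\}$. The measure $f_2-2f_1+f_0$ has total mass zero, so its norm is at most twice the norm of its restriction to $[d,\infty)$. There it agrees with the second difference of the law of $a+Z$, whose density has second moment $2/\lambda^2$ by \eqref{eq:parseval}. The Cauchy--Schwarz inequality on $A$ gives the second bound.

For the third, note that $\psi([a+Z]_d)=\E{Z/\lambda-1\mid[a+Z]_d}$. So the sum is at most $1/\lambda$, which suffices if $\pi\ge1/2$. Suppose that $\pi<1/2$. As $\psi$ is centred, Cauchy--Schwarz shows that the term $y=0$ is at most the sum of the other terms. It is therefore enough to bound $\E{(Z/\lambda-1)^2\mathbf 1_A}$. If $\lambda\ge1$, this is at most $2\sqrt\pi/\lambda$, because $\E{(Z-\lambda)^4}\le4\lambda^2$. If $\lambda<1$, we use $(Z/\lambda-1)^2\le 1+Z^2/\lambda^2$ and
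\[
\E{Z^2\mathbf 1_A}=\lambda\E{(Z+1)\I{a+Z+1\ge d}}\le\lambda\sqrt{5\pi}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:interp}}

Let $\nu_j$ be the conditional law of $Y^{(j)}$ given $T_j$. It is a product measure, and $\nu_1=\nu_2$ is deterministic. Fix $2\le j<n$. For $s\in[0,1]$, define $\nu_{j,s}$ like $\nu_j$, but with Poisson mean $\ell_{j+1}+s/j$ in the coordinates $v\le j$. Thus $\nu_{j,1}=\nu_j$.

Regard $\nu_{j,s}$ as a function of $(\deg_j(v))_{2\le v\le j}$. Let $\nabla_v$ be the forward difference in the variable $\deg_j(v)$, let $\nabla_1:=0$, and let $\nabla:=j^{-1}\sum_{v\le j}\nabla_v$. If $p$ is the parent of $j+1$, then
\[
\partial_s\nu_{j,s}=\nabla\nu_{j,s},\qquad \nu_{j+1}=\nu_{j,0}+\nabla_p\nu_{j,0}.
\]
Given $T_j$ and $h(j+1)$, the vertex $p$ is uniform among the vertices of $T_j$ at depth $h(j+1)-1$. Together with Taylor's formula, this gives
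\begin{equation}\label{eq:step}
\E{\nu_{j+1}\mid T_j,h(j+1)}=\nu_j-\int_0^1(1-s)\nabla^2\nu_{j,s}\,ds+\sum_{v=2}^j\kappa_v\nabla_v\nu_{j,0},
\end{equation}
where
\[
\kappa_v:=\frac{\I{h(j+1)=h(v)+1}}{X_j(h(v))}-\frac1j .
\]
Given $T_j$, the variable $\kappa_v$ has mean zero, first absolute moment at most $2/j$, and second moment at most $1/(jX_j(h(v)))$.

Let $V:=\{2\le v\le j:\ \ell_jX_j(h(v))>1\}$ and $\beta_j:=\sum_{v\in V}\kappa_v\nabla_v\nu_{j,0}$. Define $\alpha_j$ so that the right-hand side of \eqref{eq:step} equals $\nu_j+\alpha_j+\beta_j$. We claim that
\begin{equation}\label{eq:alphabeta}
\E{\|\alpha_j\|_1}\le C\Sigma_j,\qquad \E{\sum_y\frac{\beta_j(y)^2}{\nu_j(y)}}\le C\Sigma_j .
\end{equation}

By Lemma \ref{lem:score}, $\nabla_v\nu_{j,s}=\psi_v\nu_{j,s}$, where $\psi_v$ depends only on coordinate $v$. Under $\nu_{j,s}$ the functions $\psi_v$ are independent and centred, and $\|\psi_v\|_2^2\le C\sqrt{\pi_{v,j}}/\ell_{j+1}$. For $v\ne w$ we have $\nabla_v\nabla_w\nu_{j,s}=\psi_v\psi_w\nu_{j,s}$, and by orthogonality
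\[
\Big\|\sum_{v\ne w}\psi_v\psi_w\Big\|_2\le\sqrt2\sum_v\|\psi_v\|_2^2 .
\]
Bounding the diagonal terms $\nabla_v^2\nu_{j,s}$ by Lemma \ref{lem:score}, we obtain
\[
\|\nabla^2\nu_{j,s}\|_1\le\frac C{j^2\ell_{j+1}}\sum_{v=2}^j\sqrt{\pi_{v,j}} .
\]
By \eqref{eq:ell}, $j\ell_{j+1}\ge\frac13(1\vee\ell_jX_j(h(v)))$. So the integral in \eqref{eq:step} has expected norm at most $C\Sigma_j$. Given $T_j$, each $v\notin V$ adds at most $4\pi_{v,j}/j$ to the expected norm of $\alpha_j$. This proves the first bound in \eqref{eq:alphabeta}.

For the second, note that $\nu_j\ge e^{-1}\nu_{j,0}$, because $j-1$ independent $\Poi{1/j}$ variables all vanish with probability at least $e^{-1}$. Taking $s=0$ and using orthogonality again,
\[
\sum_y\frac{\beta_j(y)^2}{\nu_j(y)}\le e\sum_{v\in V}\kappa_v^2\|\psi_v\|_2^2 .
\]
The second bound now follows from the second moment of $\kappa_v$ and \eqref{eq:ell}.

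Next we add up the steps. Let $y$ have law $\nu_1$ and be independent of the tree, and set
\[
R_j:=\frac{\E{\nu_j(y)\mid\bar h_j,y}}{\nu_1(y)},\qquad
A_j:=\frac{\E{\alpha_j(y)\mid\bar h_{j+1},y}}{\nu_1(y)},\qquad
B_j:=\frac{\E{\beta_j(y)\mid\bar h_{j+1},y}}{\nu_1(y)} .
\]
Then $R_2=1$, and the distance to be bounded is $\delta:=\frac12\E{|R_n-1|}$. The law of $h(j+1)$ given $T_j$ depends only on $\bar h_j$. Therefore $R_j$ is unchanged if we condition on $\bar h_{j+1}$ in place of $\bar h_j$. It follows from \eqref{eq:step} that
\[
R_{j+1}=R_j+A_j+B_j,\qquad \E{B_j\mid\bar h_j,y}=0 .
\]
By \eqref{eq:alphabeta} and the conditional Cauchy--Schwarz inequality, $\E{|A_j|}\le C\Sigma_j$ and $\E{B_j^2/R_j}\le C\Sigma_j$. In particular, $B_j=0$ whenever $R_j=0$.

Let $\phi(r):=\sqrt{1+(r-1)^2}-1$. For $r>0$ and $a,b\in\R$,
\begin{equation}\label{eq:phi}
\phi(r+a+b)\le\phi(r)+|a|+\phi'(r)b+4b^2/r .
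\end{equation}
Indeed, $|\phi'|\le1$ reduces the claim to $a=0$, and also proves it when $|b|>r/2$. If $|b|\le r/2$, then $\phi''(u)=(1+(u-1)^2)^{-3/2}\le4/r$ for all $u$ between $r$ and $r+b$, and Taylor's formula applies.

Taking expectations in \eqref{eq:phi} gives $\E{\phi(R_{j+1})}\le\E{\phi(R_j)}+C\Sigma_j$. Finally, by Jensen's inequality and since $\delta\le1$,
\[
\delta^2\le\sqrt{1+4\delta^2}-1\le\E{\phi(R_n)}\le C\sum_{j=2}^{n-1}\Sigma_j.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:sum}}

We need to know that old vertices make up a small part of their level.

\begin{lemma}\label{lem:levels}
For each integer $r\ge0$ there is a constant $C_r$ such that, for $1\le i\le j$ and $j\ge2$,
\[
\E{\sum_{q\ge r}\frac{X_i(q)}{X_j(q)}}\le C_r\frac{(1+\ln i)^{r+1}}{(\ln j)^r},\qquad
\E{\frac{X_i(1)}{X_j(1)}}\le C\,\frac{1+\ln i}{\ln j}.
\]
\end{lemma}

\begin{proof}
Put $u:=\ln i+4$ and $s:=\ln j-4$. If $r=0$ or $s\le2u$, the first bound follows from $X_i\le X_j$ and \eqref{eq:profile}. If $s\le 2u$, the second bound is trivial. So assume that $r\ge1$ and $s>2u$.

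We use the classical embedding in a Yule process, in which every vertex produces children at rate one; see e.g.\ \cite{P}. Let $\tau_m$ be the birth time of vertex $m$, and let $\hat X_u(q)$ be the size of level $q$ at time $u$. The sequence $(\tau_m)$ is independent of $(T_m)$. Moreover, $\tau_m$ has mean in $[\ln m,\ln m+1]$ and variance at most $2$. By Chebyshev's inequality, the event $\{\tau_i\le u,\ \tau_j\ge s\}$ has probability at least $1/2$. Hence
\[
\E{X_i(q)/X_j(q)}\le2F_q(s),\qquad\text{where }F_q(s'):=\E{\hat X_u(q)/\hat X_{s'}(q)}\text{ for }s'\ge u .
\]
Given the birth times in level $q-1$, those in level $q$ form a Poisson process with the non-decreasing intensity $z\mapsto\hat X_z(q-1)$. So, for $u\le s''<s'$,
\[
F_q(s')\le\E{\frac{\int_0^u\hat X_z(q-1)\,dz}{\int_0^{s'}\hat X_z(q-1)\,dz}}\le\frac u{s'-s''}\,F_{q-1}(s'').
\]
Apply this $r$ times, with steps of length $(s-u)/r\ge s/(2r)$. For $q\ge r$ we get
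\[
F_q(s)\le\Big(\frac{2ru}s\Big)^r\p{\hat X_u(q-r)>0}\le\Big(\frac{2ru}s\Big)^r\min\Big\{1,\frac{u^{q-r}}{(q-r)!}\Big\}.
\]
Summing over $q\ge r$ gives the first bound, and the case $q=r=1$ gives the second.
\end{proof}

Let $\theta:=1/\sqrt t$ and
\[
g_{j,r}:=\sum_{v=2}^jv^{-\theta/2}\,\E{\frac{\I{h(v)\ge r}}{X_j(h(v))}} .
\]
We have $v^{-\theta/2}=\p{\ln v\le U}$, where $U$ is an independent exponential variable with mean $2\sqrt t$. Apply Lemma \ref{lem:levels} with $i=j\wedge\floor{e^U}$ and average over $U$. Using it with $r=1$ would lose a logarithm below, so for $g_{j,1}$ we use $r=0$, and also $r=2$ together with the bound for level one. This yields
\begin{equation}\label{eq:g}
g_{j,1}\le C\min\Big\{\sqrt t,\ \frac{\sqrt t}{\ln j}+\frac{t^{3/2}}{\ln^2j}\Big\},\qquad g_{j,4}\le\frac{Ct^{5/2}}{\ln^4j}.
\end{equation}

Since $d-\ell_v\ge x\sqrt t+\ln v-1$, Markov's inequality and \eqref{eq:chernoff} give
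\[
\sqrt{\pi_{v,j}}\le Ce^{-x/2}v^{-\theta/2}\xi_{v,j},\qquad\text{where }\xi_{v,j}:=\exp\Big(\frac\theta2\big(\deg_j(v)-(\ell_v-\ell_j)\big)\Big).
\]
Set $K_j:=e$ if $\ln j\le t^{3/4}$, and $K_j:=t^{1/8}$ otherwise. By \eqref{eq:chernoff}, for $1\le r\le2\sqrt t$,
\[
\E{\xi_{v,j}\I{\xi_{v,j}>K_j}}\le K_j^{1-r}\exp\Big(\frac{r^2(1+\ln j)}{4t}\Big).
\]
Taking $r=t^{1/8}$ in the first case and $r=25$ in the second, we see that the left-hand side is at most $Ct^{-3}$.

Now $X_j(h(v))\ge X_v(h(v))$, and the latter is independent of $\xi_{v,j}$. In the sum $\sum_{v\le n}1/X_v(h(v))$, each non-empty level contributes a harmonic number, which is at most $1+t$. So this sum has mean at most $Ct^2$. By \eqref{eq:ell}, the events $\{\xi_{v,j}>K_j\}$ therefore contribute at most $Ce^{-x/2}\cdot t^{-3}\cdot t^2\cdot t$ to $\sum_j\Sigma_j$.

It remains to show that
\[
\sum_{j=2}^{n-1}\frac{K_j}j\sum_{v=2}^jv^{-\theta/2}\,\E{\frac1{1\vee\ell_jX_j(h(v))}}\le C .
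\]
The $j$th term is at most $K_jg_{j,1}/(j\ell_j)$, and $\ell_j\ge t/2$ for $j\le\sqrt n$. We use \eqref{eq:g} on four ranges.
\begin{itemize}
\item If $\ln j\le t^{3/4}$, split the sum at $\ln j=\sqrt t$. The contribution is at most $Ct^{-1}(t+\sqrt t\ln t+t)\le C$.
\item If $t^{3/4}<\ln j\le t/2$, the contribution is at most $Ct^{1/8}t^{-1}(\sqrt t\ln t+t^{3/4})=o(1)$.
\item If $\ln j>t/2$ and $\ell_j\ge t^{-4}$, then $g_{j,1}\le Ct^{-1/2}$. By \eqref{eq:ell}, $\sum1/(j\ell_j)\le C\ln t$ on this range. The contribution is at most $Ct^{-3/8}\ln t=o(1)$.
\item If $\ell_j<t^{-4}$, then $\ln j>t/2$, and $\sum1/j\le t^{-4}$ on this range. For vertices of depth at most three, bound the denominator below by $1$. Their expected number is at most $Ct^3$ by \eqref{eq:profile}, so they contribute at most $Ct^{1/8-1}$. The other vertices contribute at most $t^{1/8}\sum g_{j,4}/(j\ell_j)\le Ct^{1/8-3/2+1}=o(1)$.\qed
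\end{itemize}

\section{Proof of Theorem \ref{thm:decouple} and Corollary \ref{cor:top}}\label{sec:decouple}

\begin{proof}[Proof of Theorem \ref{thm:decouple}]
For the upper bound we may assume that $x\ge0$. Propositions \ref{prop:interp} and \ref{prop:sum} give
\[
\dTV\big((Y^{(n)},\bar h_n),(Y^{(1)},\bar h_n)\big)\le Ce^{-x/4}.
\]
By \eqref{eq:chernoff} with $\theta=1/\sqrt t$, each of $\deg(1)$, $Z_1$ and $\deg(v)+Z_v^{(n)}$ is at least $d-1$ with probability at most $Ce^{-x}$. Restoring the coordinate of the root thus costs at most $Ce^{-x}$. Also, since $Z_v^{(n)}\eqdist\Poi{1/n}$,
\begin{align*}
\p{Y^{(n)}\ne([\deg(v)]_d)_{v\ge2}}&\le\sum_{v=2}^n\E{Z_v^{(n)}\I{\deg(v)+Z_v^{(n)}\ge d}}\\
&=\frac1n\sum_{v=2}^n\p{\deg(v)+Z_v^{(n)}\ge d-1}\le Ce^{-x}.
\end{align*}
This proves the upper bound.

For the converse, observe that $\deg(1)=X_n(1)$ is a function of $\bar h_n$. By the central limit theorem, $[\deg(1)]_d=X_n(1)$ with probability $1-\Phi(x)+o(1)$. A variable independent of $\bar h_n$ equals $X_n(1)$ with probability at most $\max_a\p{\deg(1)=a}=o(1)$.
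\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Note that $\log(n/k)=t+x_k\sqrt t/\ln2$. For the upper bound, assume that $x_k\ge0$ and take $d:=\floor{\log(n/k)-\sqrt t}$, so that $x\ge x_k-2$. The number of $v$ with $Z_v\ge d$ is a sum of independent indicators. Its mean is at least
\[
\int_1^n\p{\Poi{\ln(n/u)}\ge d}du\ge n2^{-d}-1\ge k2^{\sqrt t}-1 .
\]
By Chebyshev's inequality, this number is less than $k$ with probability at most $C2^{-\sqrt t}\le Ce^{-x_k/4}$. When it is at least $k$, the top $k$ entries can be read from $([Z_v]_d)_v$ and the tie-breaking. So the bound follows from Theorem \ref{thm:decouple}.

Now suppose that $x_k\le K$, and take $d:=\ceil{\log(n/k)+\sqrt t}$. By \eqref{eq:chernoff} with $z=2$, the expected number of vertices of degree at least $d$ is at most $2^{-d}\sum_ve^{\ell_v}\le Ctn2^{-d}=o(k)$. Hence the list $(v^{(i)},\deg(v^{(i)}))_{i\le k}$ contains the pair $(1,X_n(1))$ with probability at least
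\[
\p{\deg(1)\ge d}-o(1)\ge1-\Phi(K/\ln2+1)-o(1).
\]
For a list independent of $\bar h_n$, this probability is $o(1)$, as above.
\end{proof}

\section{Proof of Theorems \ref{thm:shift} and \ref{thm:main}}\label{sec:depths}

\subsection{Proof of Theorem \ref{thm:shift}}

We may assume that $k\le t^2$. By Corollary \ref{cor:top}, at a cost of $O(t^{-4})$ in total variation we may work with $(Z_{w^{(i)}},w^{(i)},h(w^{(i)}))_{i\le k}$.

\medskip\noindent{\bf Degrees and labels.}
Let $d:=\ceil{\log n-4\log t}$. Apply \eqref{eq:chernoff} with $z=3/2$, and note that $\log(3/2)>1/2+1/20$. For $0<u\le n$ and $\lambda\le\ln(n/u)+1$ we obtain
\[
\p{\Poi\lambda\ge d-1}\le p(u):=Cn^{-1/20}u^{-1/2}.
\]
The point set $\{(v,Z_v):Z_v\ge d\}$ consists of independent pieces, each with at most one point. It is therefore within distance $\sum_vp(v)^2=O(t^{-4})$ of the Poisson process with the same intensity $\p{Z_v=a}$ on $[n]\times\{a\ge d\}$.

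We replace this intensity by $\int_{v-1}^v\p{\Poi{\ln(n/u)}=a}du$. For $v\ge2$ and $u\in[v-1,v]$ we have $|\ell_v-\ln(n/u)|\le2/v$. Differentiating the Poisson mass function in its parameter, we see that the change at $v$ has $\ell^1$ norm at most $Cp(v)/v$. At $v=1$ the change is at most $p(1)+\int_0^1p(u)\,du$. The total cost is $O(n^{-1/20})$.

The substitution $u=ne^{-g/2}$ gives
\[
\p{\Poi{\ln(n/u)}=a}|du|=n2^{-a-1}\cdot\frac{g^ae^{-g}}{a!}\,dg .
\]
The numbers of indices $i$ with $D_i=a$ are independent Poisson variables with means $n2^{-a-1}$. So the new process has the law of $\{(L_i,D_i):D_i\ge d\}$, where $L_i:=\ceil{e^{\Lambda_i}}$. It has at least $t^4/2$ points in expectation, and so at least $k$ points with probability $1-O(t^{-4})$. At a total cost of $O(t^{-4})$, we may thus work with $(D_i,L_i,h(L_i))_{i\le k}$, where $(D_i,\Lambda_i)_i$ is independent of the tree.

Let $\cG$ be the event that $L_1,\ldots,L_k$ are distinct and that
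\begin{equation}\label{eq:good}
|D_i-\log n|\le4\log t,\qquad|\Lambda_i-\mu t|\le t^{2/3}\qquad\text{for all }i\le k .
\end{equation}
The coupling above, the bound $\p{P_1>4\log t}\le t^{-4}$ and Chernoff bounds for Gamma variables give $\p{\cG}=1-O(t^{-4})$. On $\cG$ we have $L_i\ge n^{1/4}$, because $\mu>1/4$.

\medskip\noindent{\bf Ancestral lines.}
Let $m:=\ceil{t^{10}}$. Condition on $T_m$ and on $(D_i,\Lambda_i)_i$, and assume that $\cG$ holds. The ancestral line of a vertex $L$ is the Markov chain that moves from $v$ to a uniform element of $[v-1]$. As in \cite{D}, it visits each $j<L$ independently with probability $1/j$. Its first point in $[m]$ is uniform and independent of the visits above $m$.

Start independent chains at $L_1,\ldots,L_k$ and stop them when they enter $[m]$. They can be coupled to agree with the true ancestral lines unless two of them meet above $m$. A given pair meets there with probability at most $\sum_{j>m}j^{-2}+n^{-1/4}\le2/m$. By Le Cam's inequality, the number of visits of the $i$th chain to $(m,L_i)$ is within distance $O(1/m)$ of a Poisson variable with mean $\Lambda_i+\gamma-\sum_{j\le m}1/j$.

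Hence, at a cost of $O(k^2/m)$, the depths $h(L_i)$ may be replaced by independent variables distributed as
\[
A+\Poi{\lambda_i-b}.
\]
Here $A$ is one plus the depth of a uniform vertex of $T_m$, the two summands are independent, and
\[
b:=\E{A\mid T_m}=W_m+\sum_{j\le m}\frac1j,\qquad \lambda_i:=\Lambda_i+\gamma+W_m .
\]

By \eqref{eq:profile}, with probability $1-O(1/m)$ the tree $T_m$ is such that $A\le K:=C\ln t$. In that case $\lambda_i\ge t/4$. The generating function of $A+\Poi{\lambda_i-b}$ at $1+w$ is $e^{\lambda_iw}\sum_rc_rw^r$, where
\[
\sum_rc_rw^r=e^{-bw}\,\E{(1+w)^A\mid T_m}.
\]
We have $c_0=1$, $c_1=0$ and $|c_r|\le(2K)^r/r!$. By \eqref{eq:parseval},
\[
\dH^2\big(A+\Poi{\lambda_i-b},\Poi{\lambda_i}\big)\le\sum_{r\ge2}\frac{(4K^2/\lambda_i)^r}{r!}\le\frac{C\ln^4t}{t^2}.
\]
Replacing all $k$ depths by independent $\Poi{\lambda_i}$ variables therefore costs at most $C\sqrt k\,\ln^2t/t$.

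Finally, $W_{j+1}-W_j=(h(j+1)-\E{h(j+1)\mid T_j})/(j+1)$ has second moment $O(j^{-2}\ln^2j)$. So $\E{|W-W_m|}\le C\ln m/\sqrt m$. Replacing $W_m$ by $W$ in the $k$ Poisson means costs at most $k\E{|W-W_m|}=O(t^{-2})$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Write $N(a,s^2)$ for a Gaussian variable with mean $a$ and variance $s^2$.

\begin{lemma}\label{lem:hellinger}
Let $\lambda\ge1$, $a\in\R$ and $s>0$. Both $\dH^2(\mathrm{Gamma}(\lambda),N(a,s^2))$ and $\dH^2(\Poi\lambda,\floor{N(a,s^2)})$ are at most
\[
C\Big(\frac1\lambda+\frac{(\lambda-a)^2}{s^2}+\frac{(\lambda-s^2)^2}{s^4}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. Let $f$ be the density of $\mathrm{Gamma}(\lambda)$, or of $\Poi\lambda$ plus an independent uniform variable on $[0,1)$. Let $g$ be the density of $N(\lambda,\lambda)$. By Stirling's formula, at the point $\lambda+z\sqrt\lambda$ with $|z|\le\lambda^{1/6}$ we have $|\ln(f/g)|\le C(1+|z|^3)/\sqrt\lambda$. Outside this range both laws have mass $O(1/\lambda)$. Hence $\dH^2(f,g)\le C/\lambda$. The other two terms come from the triangle inequality and the formula
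\[
\dH^2\big(N(\lambda,\lambda),N(a,s^2)\big)=2-2\Big(\frac{2s\sqrt\lambda}{s^2+\lambda}\Big)^{1/2}\exp\Big(-\frac{(\lambda-a)^2}{4(s^2+\lambda)}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $k\le t$. By Theorem \ref{thm:shift}, it is enough to consider $(D_i,\ceil{e^{\Lambda_i}},H_i)_{i\le k}$. We make two replacements.

First, condition on $W$ and on $(D_i,\Lambda_i)_i$. With probability $1-O(t^{-4/3})$, both \eqref{eq:good} and $|W|\le t^{2/3}$ hold. On this event, Lemma \ref{lem:hellinger} bounds the squared Hellinger distance between $H_i$ and $\floor{\Lambda_i+\sqrt{\mu t}\,N_i}$ by
\[
C(1+W^2)/t+C(\Lambda_i-\mu t)^2/t^2 .
\]
The expectation of this bound on the event is $O(1/t)$. By subadditivity and Jensen's inequality, replacing all the $H_i$ costs $O(\sqrt{k/t})$.

Second, condition on $(D_i)_i$ alone, and assume the first inequality in \eqref{eq:good}. We replace $\Gamma_i$ by $2(t-G_i)\eqdist N(\log(n/i),\log n)$, which replaces $\Lambda_i$ by $G_i$. By Lemma \ref{lem:hellinger}, the squared Hellinger distance for index $i$ is at most
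\[
C\big(1+(D_i-\log(n/i))^2\big)/t .
\]
The variables $E_i:=2^{-P_i}$ are the points of a Poisson process of rate one on $(0,\infty)$, and
\begin{equation}\label{eq:D}
D_i=\floor{\log(n/i)-\log(E_i/i)} .
\end{equation}
Since $\sup_i\E{\log^2(E_i/i)}<\infty$, this replacement also costs $O(\sqrt{k/t})$.
\end{proof}

For part (ii) we compare the mean depths of two blocks of vertices. Let $d_i:=\floor{\log(n/i)}$ and $m_i:=t-(d_i+1)/2+\gamma$.

\begin{lemma}\label{lem:blocks}
Let $b=b(n)\le t^{3/2}$ be integers with $b/t\to c\in(0,\infty]$, and set
\[
S_1:=\frac1b\sum_{i\le b}\big(h(v^{(i)})-m_i\big),\qquad S_2:=\frac1b\sum_{b<i\le2b}\big(h(v^{(i)})-m_i\big).
\]
Then $(S_1,S_2)\todist\big(W+\sigma N_1/\sqrt c,\ W+\sigma N_2/\sqrt c\big)$, where $W$, $N_1$ and $N_2$ are independent.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:shift} with $k=2b$, we may replace $h(v^{(i)})$ by $H_i$. Write
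\[
H_i-m_i=W+(H_i-\Lambda_i-\gamma-W)+\tfrac12(D_i+1-\Gamma_i)+\tfrac12(d_i-D_i).
\]
Given $W$ and $(D_i,\Gamma_i)_i$, the block sums of the second term are independent centred Poisson variables. By \eqref{eq:good}, with high probability their variances are $(1+o(1))\mu tb$. Given $W$ and $(D_i)_i$, the block sums of the third term are independent centred multiples of Gamma variables. With high probability their variances are $(1+o(1))(1-\sigma^2)tb$. After division by $\sqrt{tb}$, these four sums therefore converge jointly to independent Gaussians that are independent of $W$.

It remains to check that $b^{-1}\sum_{i\le2b}|D_i-d_i|\to0$. Fix $\eps\in(0,1/2)$. Almost surely $|\log(E_i/i)|<\eps$ for all but finitely many $i$. By \eqref{eq:D}, the exceptional indices contribute an amount that is bounded in $n$. For the others, $|D_i-d_i|\le1$, and $D_i=d_i$ unless $\log(n/i)$ is within $\eps$ of an integer. The latter happens for $O(\eps b+\log b)$ indices $i\le2b$. Now let $\eps\to0$.
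\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $k=o(t)$, then $\delta_n\to0$ by part (i). Otherwise, pass to a subsequence along which $k/t$ has a limit in $(0,\infty]$, and apply Lemma \ref{lem:blocks} with $b:=\floor{\min\{k/2,t^{3/2}\}}$. Under any product measure for the depths, $S_1$ and $S_2$ are independent. If $\delta_n\to0$, the limit in Lemma \ref{lem:blocks} would therefore have independent coordinates. This is impossible, since their covariance is $\mathrm{Var}(W)>0$.

Finally, suppose that $k/t\to\infty$, so that $(S_1,S_2)\todist(W,W)$. Dobrow and Fill \cite{DF} proved that
\[
W\eqdist U(1+W')+(1-U)W''+U\ln U+(1-U)\ln(1-U),
\]
where $U$ is uniform on $(0,1)$, $W'$ and $W''$ are copies of $W$, and the three are independent. The right-hand side is strictly convex in $U$, so $W$ has no atoms.

Partition $\R$ into $R$ intervals, each having probability $1/R$ under the law of $W$. Given a product measure $Q$, call an interval $I$ \emph{light} if $Q(S_1\in I)\le R^{-1/2}$. At most $\sqrt R$ intervals are not light. Consider the event that $S_1$ and $S_2$ lie in the same light interval. Its probability under $Q$ is at most $R^{-1/2}$. Its true probability is at least $1-R^{-1/2}-o(1)$, uniformly in $Q$. Hence $\liminf\delta_n\ge1-2R^{-1/2}$, and $R$ is arbitrary.
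\end{proof}

\end{document}
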